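# Explicit Codes That Attain the Channel Dispersion, and the Second-Order Price of Guessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how many guesses are needed to communicate at the optimal second-order rate of a discrete memoryless channel when the decoder guesses the input one symbol at a time. Both the code and the guessing order are optimized. With $e^{t\sqrt n}$ guesses per position, the limiting error probability is characterized exactly by a Brownian variational problem. The converse holds for every codebook. The matching codes are explicit: they use no randomness, are encoded in polynomial time, and are decoded with polynomial work per guess. Consequently, explicit codes attain Strassen's second-order rate in decoding time $e^{\omega_n\sqrt n}$ for any $\omega_n\to\infty$, and no sequential decoder attains it with $e^{O(\sqrt n)}$ guesses. We also give bounds on the error exponent under abandonment that coincide near capacity. There, the optimal exponent requires an abandonment rate of only $\sqrt2-1$ times the gap to capacity.

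## I. Introduction

Let $W:\mathcal X\to\mathcal Y$ be a discrete memoryless channel (DMC) with capacity $C$ and positive dispersion. The largest code of length $n$ and average error probability $\varepsilon$ satisfies [3]–[5]

$$\log M=nC-\sqrt{nV_\varepsilon}\,\mathrm Q^{-1}(\varepsilon)+o(\sqrt n).\tag{1}$$

The usual proofs of (1) draw a random codebook and search all of it.

Guessing-based decoding [2] instead tries input sequences in order of plausibility and abandons the search after a set number of trials. Tan and Joudeh [1] found its second-order rates and exponents for random constant composition codes. In their scheme, (1) costs about $e^{nH(X|Y)}$ guesses. They asked what the limits are when the code and the ranking may both be optimized.

That question needs a restriction, because a ranking with full knowledge of the code and the output can put the most likely codeword first. We use the classical restriction of sequential decoding [9], [10]: guesses for the first $m$ inputs are made from the first $m$ outputs. The ranking is otherwise arbitrary and may depend on the codebook. Under this restriction we obtain an exact second-order answer, and the number of guesses is no longer exponential in $n$.

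### A. Contributions

1. We find the exact trade-off between the second-order rate, the number of guesses and the error probability, over all codes and all sequential decoders (Theorem 1).
2. We attain this trade-off with explicit codes. In particular, explicit codes attain (1) in decoding time $e^{\omega_n\sqrt n}$ for any $\omega_n\to\infty$ (Corollary 1). To our knowledge, no explicit family was previously known to attain (1) on general DMCs, even with unrestricted decoding time.
3. We bound the error exponent of all codes with $e^{nr}$ guesses, and determine it near capacity (Theorem 2).

The closest published results on efficient coding are those of Guruswami, Riazanov and Ye [6] and Wang and Duursma [7]. Their decoders run in quasi-linear time, but their back-off from $nC$ is $n^{1/2+\alpha}$, for any fixed $\alpha>0$. Our back-off has the optimal order and the optimal constant, at a larger decoding cost.

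Several ingredients are classical. Tree codes, the Fano metric and breadth-first search come from [8], [11], and exponent–complexity trade-offs for terminated convolutional codes appear in [12]. Jacobs and Berlekamp [9] and Arıkan [10] bounded the computation of sequential decoders from below. Our one-shot converse is a conditional list version of the Verdú–Han lemma [13]. The use of every member of a small ensemble goes back to Justesen [14] (see also [16]). Sending a code's seed inside the codeword is an idea of Guruswami and Smith [15].

We do not attain (1) in polynomial time, and our converse does not rule that out. It concerns sequential decoders only. On the erasure channel, Gaussian elimination already escapes it.

### B. Notation

Logarithms are natural. The standard Gaussian tail and density are $\mathrm Q$ and $\varphi$. The set of capacity-achieving input distributions is $\Pi(W)$, and $P_Y^*$ is their common output distribution. Put

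$$\imath(x,y)=\log\frac{W(y|x)}{P_Y^*(y)},\qquad V_x=\operatorname{Var}[\imath(x,Y)\mid X=x].$$

We use the standard fact [17] that $\mathbb E[\imath(x,Y)\mid X=x]\le C$, with equality on the support of every $P\in\Pi(W)$.

As $P$ ranges over $\Pi(W)$, the sum $\sum_xP(x)V_x$ ranges over an interval $[V_{\min},V_{\max}]$. **We assume $V_{\min}>0$ throughout**, which implies $C>0$. The dispersion $V_\varepsilon$ is $V_{\min}$ for $\varepsilon<1/2$ and $V_{\max}$ otherwise.

## II. Setting and Preliminaries

### A. Sequential Guessing with Abandonment

**Definition 1.** An *$L$-guess decoder* consists of lists $\mathcal L_m(y^m)\subseteq\mathcal X^m$ of size at most $L$, for $m=1,\dots,n$, and a final decision. The decision is either abandonment, which counts as an error, or a message whose codeword has all its prefixes in the respective lists. Let $\varepsilon^*(n,M,L)$ be the least average error probability over all codes with at least $M$ equiprobable messages and all $L$-guess decoders.

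This includes breadth-first search with $L$ survivors and Viterbi decoding with $L$ states. It also includes any sequential decoder in the sense of [9] that is abandoned after visiting $L$ nodes.

A sequence of codes is *explicit* if one deterministic algorithm encodes in time $\operatorname{poly}(n)$. Its inputs are $n$, the message, and $O(\log n)$ digits of a bounded list of numerical constants, such as $C$ and an optimal input distribution.

Our constructions are *tree codes*. A schedule $0=K_0\le K_1\le\dots\le K_n=K$ is fixed, and letter $m$ depends only on the first $K_m$ message bits. A node at depth $m$ is a string of $K_m$ bits. A time $l$ is *branching* if $K_{l+1}>K_l$. The *beam decoder* extends its current nodes by one step, retains the $L$ most likely, and finally outputs the most likely leaf.

### B. A Brownian Functional

Let $B$ be standard Brownian motion on $[0,1]$. A *profile* is a continuous piecewise linear function $a$ with $a(0)=0$. For $Z=B+a$, let $\mathcal E(a,\sigma,\tau)$ be the event that

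$$Z(u)-Z(u')\le\tau\ \ \text{for all }u\le u',\qquad Z(u)\le B(1)+\sigma\ \ \text{for all }u.\tag{2}$$

For $\sigma\in\mathbb R$ and $\tau>0$, define

$$\Lambda(\sigma,\tau)=\sup_a\mathbb P[\mathcal E(a,\sigma,\tau)].$$

Here $Z$ models the information received minus the message information sent so far, and the code designer chooses $a$. The first condition says that the list never overflows. The second says that every part of the message is followed by enough information to determine it.

**Lemma 1.** The function $\Lambda$ is positive, log-concave and continuous. It is nondecreasing in $\tau$, and strictly increasing from $0$ to $1$ in $\sigma$. Moreover,

$$\int_0^\infty2\,\mathrm Q(\tau+z)\varphi(z-\sigma)\,dz\ \le\ \mathrm Q(-\sigma)-\Lambda(\sigma,\tau)\ \le\ 2\,\mathrm Q(-\sigma)e^{-\tau^2/2}.\tag{3}$$

The proof is in the Appendix.

### C. A One-Shot Bound

For any code with $M$ messages, let $A_m=-\log P_{X^m}(X^m)$ be the self-information of the transmitted prefix, with $A_0=0$.

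**Lemma 2.** Consider a memoryless channel with laws $W_1,\dots,W_n$ and any output distributions $G_1,\dots,G_n$. Put $T_{l,m}=\sum_{l<i\le m}\log\frac{W_i(Y_i|X_i)}{G_i(Y_i)}$. For every $L$-guess decoder, $l\le m\le n$ and $\gamma>0$,

$$\mathbb P[\text{correct},\ T_{l,m}<A_m-A_l-\log L-\gamma]\le e^{-\gamma},\tag{4}$$

$$\mathbb P[\text{correct},\ T_{l,n}<\log M-A_l-\gamma]\le e^{-\gamma}.\tag{5}$$

*Proof.* On the event in (4), we have $x^m\in\mathcal L_m(y^m)$ and

$$P(x^m,y^m)\le\frac{e^{-\gamma}}L\,P(x^l,y^l)\prod_{l<i\le m}G_i(y_i).$$

For each $(x^l,y^m)$, at most $L$ list elements extend $x^l$. Summing gives (4). For (5), replace $x^m$ by the message and use that each output is decoded to at most one message. ∎

## III. Second-Order Rates

For $s\in\mathbb R$ and $t>0$, define

$$\Psi(s,t)=\max_{v\in[V_{\min},V_{\max}]}\Lambda\!\left(\frac s{\sqrt v},\frac t{\sqrt v}\right).$$

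**Theorem 1.** For all $s\in\mathbb R$ and $t>0$,

$$\lim_{n\to\infty}\varepsilon^*\!\left(n,e^{nC-s\sqrt n},e^{t\sqrt n}\right)=1-\Psi(s,t).$$

For each $\delta>0$ and all large $n$, error probability at most $1-\Psi(s,t)+\delta$ is attained by explicit codes with decoding time $e^{t\sqrt n}\operatorname{poly}(n)$.

For $\varepsilon\in(0,1)$, Lemma 1 gives a unique $s^*(\varepsilon,t)$ with $\Psi(s^*,t)=1-\varepsilon$. The largest code with $e^{t\sqrt n}$ guesses therefore has

$$\log M=nC-s^*(\varepsilon,t)\sqrt n+o(\sqrt n).$$

**Corollary 1.** Fix $\varepsilon\in(0,1)$.

1. Codes with $L_n$-guess decoders can attain (1) if and only if $(\log L_n)/\sqrt n\to\infty$. In that case explicit codes attain it, with decoding time $L_n\operatorname{poly}(n)$.
2. If $V_{\min}=V_{\max}=V$, then as $t\to\infty$,
$$s^*(\varepsilon,t)=\sqrt V\,\mathrm Q^{-1}(\varepsilon)+\exp\!\left(-\frac{t^2}{2V}+O(\log t)\right).$$

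The second-order region in [1] is rectangular, because one scalar statistic governs both decoding errors and abandonment. Here the entire path of the information density matters. When the dispersion is unique, the region $\{(s,t):s\ge s^*(\varepsilon,t)\}$ is convex by Lemma 1. Its boundary approaches the classical value at a Gaussian rate and never reaches it.

### A. Proof of the Achievability Part of Theorem 1

We first build tree codes indexed by a short seed, and then make the seed part of the message.

**Lemma 3.** Fix $P\in\Pi(W)$ with $v=\sum_xP(x)V_x$, a profile $a$, and numbers $\sigma\in\mathbb R$ and $\tau,\eta>0$. For all large $n$ there is a family of tree codes, indexed by seeds of $O(n^{4/5}\log n)$ bits, with

$$K\log2=nC-(\sigma+\eta)\sqrt{nv}+O(1).$$

Given the seed, encoding takes polynomial time. For each message, the beam decoder with $L=\lceil e^{(\tau+\eta)\sqrt{nv}}\rceil$ has error probability, averaged over a uniform seed, at most

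$$1-\mathbb P[\mathcal E(a,\sigma,\tau)]+o(1),$$

uniformly in the message. Decoding takes time $L\operatorname{poly}(n)$.

*Proof.* We may assume $a(1)\le\sigma$, since otherwise $\mathcal E$ is empty.

*Step 1: construction.* Choose a schedule with bounded increments such that

$$K_m\log2=\min\{K\log2,\ mC-\sqrt{nv}\,a(m/n)\}+O(1).\tag{6}$$

This is possible for large $n$ because $C>0$ and $a$ is Lipschitz.

Let $\mathbb F$ be the field with $2^{\lceil2\log_2n\rceil}$ elements. Choose a map $f:\mathbb F\to\operatorname{supp}P$ that sends the uniform distribution to $P_n=P+O(n^{-2})$. Then, for large $n$ and any string of at most $n$ outputs,

$$\prod_i\frac{P_nW(y_i)}{P_Y^*(y_i)}\le2.\tag{7}$$

Split time into $J=O(n^{1/5})$ segments of length $b=\lceil n^{4/5}\rceil$, the last possibly shorter. Segment $j$ starts after time $m_j=jb$. Choose $N=2\cdot3^k$ in $[n^{3/5},3n^{3/5}]$. The field $\mathbb F_{2^N}$ is given by the irreducible polynomial $x^N+x^{N/2}+1$.

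For a node $w$ at depth $m_j$, cut its bits into $N$-bit pieces $w^{(1)},w^{(2)},\dots$, padding with zeros. Define its *digest*

$$d_j(w)=\zeta_j+\sum_{i\ge1}w^{(i)}\kappa_j^{\,i}\in\mathbb F_{2^N}.$$

Write the digest injectively as $\ell=O(N)$ symbols $\omega_{1-\ell},\dots,\omega_0\in\mathbb F$. Let $\omega_p\in\mathbb F$ hold the new message bits at time $m_j+p$, again padded with zeros. The letter sent at that time is $f(\xi_p)$, where

$$\xi_p=c_p+\sum_{i=1-\ell}^{p}g_{p-i}\,\omega_i.\tag{8}$$

The seed consists of the pairs $(\zeta_j,\kappa_j)$ and the vectors $c\in\mathbb F^b$ and $g\in\mathbb F^{b+\ell}$. *The same $c$ and $g$ are used in every segment.* The seed therefore has $O(JN+(b+N)\log n)=O(n^{4/5}\log n)$ bits.

The decoder ranks nodes using $\log W$ rounded to within $1/n$, with value $-\infty$ at the zeros of $W$. The claimed running times follow.

*Step 2: independence.* Fix the message, and let $d_j^*$ be its digests. Because the $\zeta_j$ are uniform, the variables $g$, $c$, $(d_j^*)_j$ and $(\kappa_j)_j$ are independent and uniform. The transmitted codeword depends only on the first three. We need two consequences.

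**(a)** Fix one segment. Its transmitted symbols $\xi_p$ are i.i.d. uniform and independent of $(g,d_j^*)$, because $c$ is uniform.

Now condition on $d_j^*$ and on the transmitted symbols and outputs of this segment only. Then $g$ is still uniform. Suppose another input $(\omega_i')$ first differs from the true one at index $i_0$. For $p\ge\max\{i_0,1\}$, the difference between the two values of (8) is $g_{p-i_0}(\omega_{i_0}'-\omega_{i_0})$ plus terms involving earlier entries of $g$. Hence the competing letters from that position onward are conditionally i.i.d. with law $P_n$.

**(b)** For a wrong node $w$ at depth $m_j$, the difference $d_j(w)-d_j^*$ is a nonconstant polynomial in $\kappa_j$ of degree at most $n$. Condition on $g$, $c$, all true digests, all outputs, and all $\kappa_i$ with $i\ne j$. Then $d_j(w)$ takes any given value with probability at most $n2^{-N}$.

*Step 3: the total weight of the wrong nodes.* Give a node $w$ at depth $m$ the weight

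$$\lambda_m(w)=2^{-K_m}\prod_{i\le m}\frac{W(Y_i|x_i(w))}{P_Y^*(Y_i)}.$$

Write $e^{Z_m}$ for the weight of the true node and $\Phi_m$ for the sum of all other weights at depth $m$. Let $\bar Z_m$ be the maximum of $Z_l$ over branching times $l<m$, or $-\infty$ if there are none. We claim that, with probability $1-o(1)$,

$$\Phi_m\le n^{7J}e^{\bar Z_m}\quad\text{for all }m.\tag{9}$$

Fix $m$ in segment $j$. For a digest $d$, let $\Xi_m(d)$ be the average, over all choices of the bits introduced at times $m_j+1,\dots,m$, of

$$\prod_{m_j<i\le m}\frac{W(Y_i|x_i)}{P_Y^*(Y_i)},$$

where the letters are generated from $d$ and those bits. Let $\Xi_m'$ be $\Xi_m(d_j^*)$ with the term of the true bits removed. Then

$$\Phi_m=U_m+e^{Z_{m_j}}\Xi_m',\qquad U_m=\sum_{w\text{ wrong}}\lambda_{m_j}(w)\,\Xi_m(d_j(w)).$$

Use the conditioning in (a), and group the wrong extensions by the branching time $l$ at which they leave the true path. By (7),

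$$\mathbb E\,\Xi_m'\le2\sum_{\substack{m_j\le l<m\\ l\text{ branching}}}e^{Z_l-Z_{m_j}},\qquad \mathbb E\Big[2^{-N}\sum_{d\ne d_j^*}\Xi_m(d)\Big]\le2.$$

Under the conditioning in (b), the weights $\lambda_{m_j}$ and the function $\Xi_m(\cdot)$ are fixed. Hence

$$\mathbb E\,U_m\le n\,\Phi_{m_j}\,2^{-N}\sum_d\Xi_m(d).$$

Apply Markov's inequality to each of these three bounds under its own conditioning. Outside an event of probability $3/n$, none of the three quantities exceeds $n^2$ times its bound, for any $m$.

Next, write

$$Z_m=S_m+mC-K_m\log2,\qquad S_m=\sum_{i\le m}\big(\imath(X_i,Y_i)-C\big).$$

Given the codeword, the summands of $S_m$ are independent, bounded and centered. By (6) and Hoeffding's inequality, $\max_m|Z_m|\le n^{0.55}$ with probability $1-o(1)$. On these events,

$$\Xi_m(d_j^*)\le(2n^3+1)e^{2n^{0.55}}\le2^N,$$

and so

$$\Phi_m\le n^3(2n^2+1)\Phi_{m_j}+2n^3e^{\bar Z_m}.$$

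Since $\Phi_0=0$ and $\bar Z_m$ is nondecreasing, induction on $j$ gives $\Phi_m\le n^{7(j+1)}e^{\bar Z_m}$. This proves (9). The factor $n^{7J}$ is the entire cost of reusing the seed, and it is $e^{o(\sqrt n)}$.

*Step 4: the true path.* By (a), the transmitted letters are i.i.d. with law $P_n$ within each segment. Apply Hoeffding's inequality in each segment and take a union bound. With probability $1-o(1)$,

$$\max_m\Big|\sum_{i\le m}V_{X_i}-mv\Big|=O(J\sqrt b\log n)=o(n).$$

Condition on a codeword with this property. By the invariance principle for triangular arrays [19], the interpolated path $S_{nu}/\sqrt{nv}$ converges in law to $B$.

By (6), for every $m$,

$$Z_m\ge S_m+\sqrt{nv}\,a(m/n)-O(1),$$

with equality up to $O(1)$ at branching times. Also $Z_n=S_n+(\sigma+\eta)\sqrt{nv}+O(1)$. The paths satisfying (2) lie in the open set obtained by allowing slack less than $\eta/2$ in both conditions. Thus, with probability at least $\mathbb P[\mathcal E]-o(1)$,

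$$\bar Z_m-Z_m\le(\tau+\tfrac\eta2)\sqrt{nv}+O(1)\ \ \text{for all }m,\qquad\bar Z_n-Z_n\le-\tfrac\eta2\sqrt{nv}+O(1).\tag{10}$$

A wrong node whose rounded score is at least that of the true node has weight at least $e^{Z_m-2}$. There are at most $e^{2-Z_m}\Phi_m$ such nodes at depth $m$. By (9) and (10), this number is less than $L$ for every $m$, and less than $1$ for $m=n$. The true node therefore survives every step and wins at the end. ∎

**Removing the seed.** Fix $\delta>0$. Choose $v$ attaining $\Psi(s,t)$ and a corresponding $P\in\Pi(W)$. By continuity of $\Lambda$, there are $\eta>0$ and a profile $a$ such that

$$\sigma=\frac s{\sqrt v}-2\eta,\qquad\tau=\frac t{\sqrt v}-2\eta>0,\qquad\mathbb P[\mathcal E(a,\sigma,\tau)]\ge\Psi(s,t)-\delta/5.$$

These are the parameters of the *main* tree code. By (3), another fixed choice of parameters gives success probability at least $1-\delta/5$. Use it for three *auxiliary* tree codes of lengths

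$$n_i=\lceil n^{(5/6)^i}\rceil,\qquad i=1,2,3.$$

Transmit the following in order.

1. Send the seed of code 3, repeating each bit $O(\log n)$ times with two distinguishable input letters. This takes $n_4=O(n^{0.47})$ channel uses and fails with probability $o(1)$.
2. Send codes 3, 2 and 1. The initial message bits of each serve as the seed of the next code, and those of code 1 seed the main code. They suffice because $n_i\gg n_{i-1}^{4/5}\log n$ for $i=2,3$, and $n_1\gg n^{4/5}\log n$.
3. Send the main code in the remaining $n_0=n-n_1-n_2-n_3-n_4$ channel uses.

All the bits involved, including every seed, are message bits. The result is therefore a single deterministic code, and it is explicit. For large $n$, its size satisfies

$$\log M\ge nC-(\sigma+\eta)\sqrt{nv}-O(\sqrt{n_1}+n_4)-o(\sqrt n)\ge nC-s\sqrt n.$$

Decode the parts in order. The auxiliary parts need $e^{O(\sqrt{n_1})}$ guesses, and the main part needs at most $e^{t\sqrt n}$.

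For a uniform message, each seed is uniform and independent of the bits carried by the code it selects. Apply Lemma 3 and a union bound over the first incorrectly decoded part. The average error probability is at most $1-\Psi(s,t)+4\delta/5+o(1)$. ∎

### B. Proof of the Converse Part of Theorem 1

Take any codes with $M\ge e^{nC-s\sqrt n}$ and $L\le e^{t\sqrt n}$.

*Atypical compositions.* Call a message *bad* if the composition $P$ of its codeword has $I(P,W)<C-n^{-1/4}$. Given such a message, the sum

$$T=\sum_i\log\frac{W(Y_i|x_i)}{PW(Y_i)}$$

has mean $nI(P,W)$ and variance $O(n)$, uniformly in $P$. Thus $T>nC-n^{3/4}/2$ with probability $O(n^{-1/2})$.

For each composition, the probability that the message has that composition, is decoded correctly and has $T\le nC-n^{3/4}/2$ is at most $e^{nC-n^{3/4}/2}/M$. There are polynomially many compositions. Bad messages therefore contribute $o(1)$ to the probability of correct decoding.

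*Necessary path conditions.* Put

$$Z_m=\sum_{i\le m}\imath(X_i,Y_i)-A_m,\qquad Z_*=\sum_{i\le n}\imath(X_i,Y_i)-\log M.$$

Apply Lemma 2 with $G_i=P_Y^*$ and $\gamma=3\log n$, and take a union bound. Except with probability $O(1/n)$, correct decoding implies the event

$$\mathcal G:\quad Z_l-Z_m\le t\sqrt n+\gamma\ \ (l\le m),\qquad Z_l\le Z_*+\gamma\ \ (0\le l\le n).$$

It remains to bound $\mathbb P[\mathcal G\mid\text{message}]$ uniformly over messages that are not bad.

Given the message, each $A_m$ is deterministic. Hence $Z_m=S_m+a_m$, where $a_m$ is deterministic, $a_0=0$, and $S_m$ is a sum of independent, bounded, centered variables. Moreover $Z_*\le S_n+s\sqrt n$.

Choose a maximizing message for each $n$. Its composition approaches $\Pi(W)$. Along any subsequence we may therefore pass to a further one on which $\operatorname{Var}(S_n)/n\to v\in[V_{\min},V_{\max}]$.

*Passage to Brownian motion.* Fix $\delta>0$. Choose $k$ so that, with probability at least $1-\delta$, $B$ is uniformly within $\delta$ of its linear interpolation on the grid $\{i/k\}$. Choose times $0=m_0\le\dots\le m_k=n$ with

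$$\operatorname{Var}(S_{m_i})=\tfrac ik\operatorname{Var}(S_n)+O(1).$$

By the Lindeberg theorem and Skorokhod's representation, for large $n$ there is a coupling under which

$$\max_i\Big|\frac{S_{m_i}}{\sqrt{nv}}-B(i/k)\Big|\le\delta$$

with probability at least $1-\delta$.

Let $a$ be the profile interpolating the values $a(i/k)=a_{m_i}/\sqrt{nv}$. On $\mathcal G$ and the two events above, $B+a$ satisfies (2) at the grid points with parameters $s/\sqrt v+3\delta$ and $t/\sqrt v+3\delta$. Linear interpolation preserves both conditions, and replacing the interpolated path by $B+a$ costs at most $2\delta$. Consequently,

$$\mathbb P[\mathcal G\mid\text{message}]\le\Lambda\!\left(\frac s{\sqrt v}+5\delta,\frac t{\sqrt v}+5\delta\right)+2\delta.$$

Letting $\delta\to0$ and using Lemma 1 completes the proof. ∎

### C. Proof of Corollary 1

The equation $\max_v\mathrm Q(-s/\sqrt v)=1-\varepsilon$ has the solution $s_\infty=\sqrt{V_\varepsilon}\,\mathrm Q^{-1}(\varepsilon)$. The left inequality in (3) gives $s^*(\varepsilon,t)>s_\infty$ for every finite $t$. So (1) fails along any subsequence on which $\log L_n=O(\sqrt n)$.

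The right inequality in (3) gives $s^*(\varepsilon,t)\to s_\infty$ as $t\to\infty$. Apply Theorem 1 with $t\to\infty$ and $s\downarrow s_\infty$ sufficiently slowly. The three-parameter profiles in the Appendix suffice here, so the list of constants stays bounded. This proves the first part.

Both outer terms of (3) equal $\exp(-\tau^2/2+O(\log\tau))$, uniformly for bounded $\sigma$. Since $\mathrm Q$ has a nonzero derivative, the second part follows. ∎

## IV. Error Exponents

We now fix a rate $R\in(0,C)$ and an abandonment rate $r>0$. Let $\underline E(R,r)$ and $\overline E(R,r)$ be the lower and upper limits of $-\frac1n\log\varepsilon^*(n,e^{nR},e^{nr})$.

With Gallager's function $E_0$ [17], define

$$E_{\rm r}(R,P)=\max_{0\le\rho\le1}\{E_0(\rho,P)-\rho R\},$$

where $R$ may be negative. Also define

$$E_{\rm sp}(R)=\max_P\min_{\tilde W:\,I(P,\tilde W)\le R}D(\tilde W\|W|P).$$

Write $E_{\rm sp}(R^-)$ for the left limit, taken to be $+\infty$ when $R\le0$.

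**Theorem 2.** With $R_k=R-(k-1)r$,

$$\sup_P\inf_{k\ge1}\frac{E_{\rm r}(R_k,P)}k\ \le\ \underline E(R,r)\ \le\ \overline E(R,r)\ \le\ \inf_{k\ge1}\frac{E_{\rm sp}(R_k^-)}k.$$

For a symmetric channel, the bounds coincide whenever the left infimum is attained at some $k$ with $R_k$ above the critical rate.

For every DMC with $V_{\min}>0$, they agree asymptotically near capacity. Put $r=\theta(C-R)$ with $\theta>0$ fixed, and let $R\uparrow C$. Both $E_{\rm sp}(C-x)$ and $E_{\rm r}(C-x,P)$ are asymptotic to $x^2/(2V_{\min})$ as $x\to0$, for a minimum-dispersion $P\in\Pi(W)$ [17], [20]. Only bounded $k$ matter, since $E_{\rm r}(C-x,P)\ge c\min\{x,x^2\}$ for some $c>0$. Hence

$$\underline E\sim\overline E\sim\frac{(C-R)^2}{2V_{\min}}\,\min_{k\ge1}\frac{(1+(k-1)\theta)^2}k.$$

The minimum equals $1$ exactly when $\theta\ge\sqrt2-1$. By comparison, the scheme of [1] needs $r\ge H(P)-R$ to retain the random coding exponent, and this tends to $H(X|Y)$ at capacity.

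### A. Proof of the Achievability Part of Theorem 2

Fix $P$ and $0<E<\inf_kE_{\rm r}(R_k,P)/k$. The ratios tend to $r$ as $k\to\infty$, so $E<r$. For $\alpha\in[0,1]$, put

$$h(\alpha)=\max_{0<\rho\le1}\frac{\alpha E_0(\rho,P)-E}\rho,\qquad F(\alpha)=\inf_{k\ge1}\{k\,h(\alpha/k)+(k-1)r\}.$$

The function $h$ is convex and nondecreasing, with $h(0)=-E$. Thus $F$ is finite and nondecreasing, $F\le h$, and $F(0)=-E$. Our choice of $E$ gives $F(1)\ge R$. Convexity gives

$$(k+1)\,h\!\left(\frac{\alpha+\alpha'}{k+1}\right)\le k\,h(\alpha/k)+h(\alpha'),$$

and hence $F(\alpha+\alpha')\le F(\alpha)+h(\alpha')+r$.

Define

$$A(u)=R-\min\{R,\max\{F(1-u),0\}\},\qquad K_m=\lceil nA(m/n)/\log2\rceil.$$

Then $A(0)=0$, $A(1)=R$, and $A(u')-A(u)\le h(u'-u)+r$ for $u\le u'$. At every branching time $l$, we also have $R-A(l/n)\le h(1-l/n)$.

Draw the letters of the tree independently from $P$, and use the beam decoder with $L=\lfloor e^{nr}\rfloor$. Suppose the true node is lost at depth $m$. Then, for some branching time $l<m$, at least $L/n$ nodes leave the true path at $l$ and are at least as likely as the true node.

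Apply Markov's inequality given the transmitted letters and outputs, followed by Gallager's bound [17]. For any $\rho\in(0,1]$, the probability of this event is at most

$$n\exp\!\big\{-(m-l)E_0(\rho,P)+\rho\big((K_m-K_l)\log2-\log L\big)\big\}.$$

Choosing $\rho$ to attain $h((m-l)/n)$ bounds this by $O(ne^{-nE})$. The same calculation with $L=1$ and $m=n$ handles the final decision. A union bound over $l$ and $m$ completes the proof. ∎

### B. Proof of the Converse Part of Theorem 2

Fix $k$ with $R_k>0$ and $0<\delta<R_k$. Divide the block into $k$ windows of length $n/k$; rounding does not affect the exponents. Consider the increments of $A_m$ across the windows, with $\log M$ in place of $A_n$. For each message, these increments sum to at least $nR$.

Therefore, for each message, one of the following holds:

- some window other than the last has increment at least $nR_k/k+nr$;
- the last window has increment at least $nR_k/k$.

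By pigeonholing, a set $\mathcal M$ containing a $1/\operatorname{poly}(n)$ fraction of the messages shares both such a window and a composition $P$ in that window.

Choose $\tilde W$ with $I(P,\tilde W)\le R_k-\delta$ and $D(\tilde W\|W|P)\le E_{\rm sp}(R_k-\delta)$. If the latter quantity is infinite, there is nothing to prove. Replace $W$ by $\tilde W$ in the chosen window.

Apply Lemma 2 with $G_i=P\tilde W$ in that window and $\gamma=\sqrt n$. By Chebyshev's inequality, the information sum over the window is at most $n(R_k-\delta/2)/k$ with probability $1-o(1)$, given any message in $\mathcal M$. So the error probability conditional on $\mathcal M$ tends to $1$ under the modified channel.

Let $p$ be the corresponding conditional error probability under $W$. Data processing for relative entropy gives

$$(1-o(1))\log\frac1p\le\frac nkE_{\rm sp}(R_k-\delta)+\log2.$$

The overall error probability is at least $p/\operatorname{poly}(n)$. Letting $n\to\infty$ and then $\delta\to0$ proves the bound. ∎

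## V. Conclusion and Future Work

Once the code is optimized and guesses are made sequentially, attaining the dispersion takes exactly $e^{\omega(\sqrt n)}$ guesses. Explicit codes attain the full second-order trade-off, and no other codebook improves on them at this order.

Two questions remain open. The first is whether a decoder that is not sequential can attain (1) on the binary symmetric channel in time $e^{o(\sqrt n)}$, or even in polynomial time. The second is whether explicit codes can attain (1) under maximal error probability. Our construction averages over seeds carried in the message, so it controls only the average.

## Appendix: Proof of Lemma 1

Write $B(u)=\beta(u)+uB(1)$, where $\beta$ is a Brownian bridge independent of $z=B(1)+\sigma$.

*Left inequality in (3).* The event $\mathcal E$ forces $z\ge0$ and $-\tau\le Z(1/2)\le z$. Given $z$, the variable $Z(1/2)$ is Gaussian with variance $1/4$. It lies in an interval of length $\tau+z$ with probability at most $1-2\mathrm Q(\tau+z)$. Integrating over $z\ge0$ gives the bound.

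*Right inequality in (3).* Take the profile $a(u)=\sigma u-\frac\tau2\min\{u/\delta,1\}$, so that

$$Z(u)=\beta(u)+uz-\tfrac\tau2\min\{u/\delta,1\}.$$

Suppose $z>0$ and $\|\beta\|_\infty<\tau/2$. For $u\ge\delta$, both conditions in (2) hold directly. For $u<\delta$, they hold once $\delta$ is small enough, because $\beta$ is continuous and $\beta(0)=0$. Fatou's lemma gives

$$\Lambda(\sigma,\tau)\ge\mathrm Q(-\sigma)\,\mathbb P[\|\beta\|_\infty<\tau/2].$$

The last probability is positive and is at least $1-2e^{-\tau^2/2}$. This proves the inequality and the positivity of $\Lambda$.

*Regularity.* The conditions (2) are linear inequalities jointly in $(B,a,\sigma,\tau)$, and Wiener measure is log-concave [18]. Hence $\mathbb P[\mathcal E(a,\sigma,\tau)]$ is log-concave in $(a,\sigma,\tau)$. Taking the supremum over the vector space of profiles preserves log-concavity. A positive log-concave function on the open set $\mathbb R\times(0,\infty)$ is continuous.

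Monotonicity is immediate from (2). We have $\Lambda\le\mathrm Q(-\sigma)<1$, so $\Lambda\to0$ as $\sigma\to-\infty$. The profile $a(u)=\sigma u/2$ shows that $\Lambda\to1$ as $\sigma\to\infty$. Log-concavity then makes $\Lambda$ strictly increasing in $\sigma$. ∎
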